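\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\one}{\mathbf 1}

\title{The Optimal Convergence Rate of Resonant Geometric Optics\\ for Entropy Solutions of Hyperbolic Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the convergence rate of resonant weakly nonlinear geometric optics for entropy solutions of one-dimensional strictly hyperbolic systems of conservation laws. The data are modulated wave trains with amplitude and wavelength $\ep$, whose profiles may be discontinuous. For this problem, Schochet and Cheverry proved that the Majda--Rosales approximation has an $L^1$--error $o(\ep)$, without a rate. We show that the error is $O(\ep^2)$ when the speeds in each interacting triad have commensurate differences, as in gas dynamics. Otherwise small divisors enter, and the error is $O(\ep^{1+1/(1+\tau)})$, where $\tau$ is a Diophantine exponent of the ratios of these differences. No assumption is made on the characteristic fields. We first prove a second-order expansion for arbitrary small $BV$ data by comparing the Riemann solvers along the fronts of an explicit approximation. Next, we turn this expansion into a normal form for solutions with shocks, and sum its errors by the Lipschitz continuity of the semigroup. Finally, we show by examples that the rates are optimal.
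\end{abstract}

\section{Introduction and Main Theorems}

This paper addresses the accuracy of weakly nonlinear geometric optics, in the presence of both shocks and resonances, for the Cauchy problem
\begin{equation}\label{sys}
\partial_tu+\partial_xf(u)=0,\qquad u(0,x)=\ep\,\sigma^0\Big(x,\frac x\ep\Big),\qquad u\in\R^n .
\end{equation}
The profile $\sigma^0(x,\theta)$ is periodic in $\theta\in\T=\R/\Z$. The flux is smooth near $0$ and strictly hyperbolic. After a linear change of the unknown, we may assume that
\[
Df(0)=\mathrm{diag}(\lambda_1,\dots,\lambda_n),\qquad \lambda_1<\dots<\lambda_n .
\]
In a time of order one, such a wave train forms shocks in every wavelength, and two families of waves can feed a third one coherently. Majda--Rosales \cite{MR} derived the equations that describe both effects; see also \cite{HMR,MRS}. For smooth solutions, these equations were justified by Joly--M\'etivier--Rauch \cite{JMR93}.

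The theory for weak solutions began with DiPerna--Majda \cite{DM}, who treated scalar laws and $2\times2$ systems, where no three-wave resonance occurs. For $n\times n$ systems, the resonant approximation was justified by Schochet \cite{Sch} for periodic data and by Cheverry \cite{Che} for more general oscillating data. In both works the $L^1$--error is $o(\ep)$; see the account in \cite[\S1]{CXZ}. Chen--Xiang--Zhang \cite{CXZ} obtained a quadratic bound for a single compactly supported pulse. Their proof rests on the separation of the different families after a short time, which never occurs in a wave train. To our knowledge, no convergence rate has been available for the resonant problem with shocks. The purpose of this paper is to find the optimal one.

We first write down the approximation. Set
\[
c^i_{jk}=\partial_j\partial_kf_i(0),\qquad \mu_{ij}=\lambda_i-\lambda_j .
\]
A \emph{triad} is a triple $(i;j,k)$ of distinct indices with $j<k$ and $c^i_{jk}\ne0$. Its \emph{ratio} is $\alpha=\mu_{ij}/\mu_{ik}$, and the triad is called rational or irrational according to its ratio. For $w:\T\to\R^n$ with mean $\bar w$, define
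\begin{equation}\label{dG}
d_i(w)=\sum_{j\ne i}c^i_{ij}\bar w_j,\qquad
G_i(w)=-\sum_{(i;j,k)}c^i_{jk}\,\partial_\theta\lim_{K\to\infty}\frac1K\int_0^Kw_j(\theta+\mu_{ij}s)\,w_k(\theta+\mu_{ik}s)\dd s,
\end{equation}
where the last sum runs over the triads with first index $i$. The Majda--Rosales system for $\sigma(t,x,\theta)$ is
\begin{equation}\label{MR}
(\partial_t+\lambda_i\partial_x)\sigma_i+\partial_\theta\Big(\frac12c^i_{ii}\sigma_i^2+d_i(\sigma)\sigma_i\Big)=G_i(\sigma),\qquad \sigma|_{t=0}=\sigma^0,
\end{equation}
and the geometric optics approximation is
\begin{equation}\label{uapp}
u^\ep_{\app,i}(t,x)=\ep\,\sigma_i\Big(t,x,\frac{x-\lambda_it}{\ep}\Big),\qquad 1\le i\le n .
\end{equation}

For a function $g$ on $\R$, we use the uniformly local norms
\[
\|g\|_1=\sup_{|I|=1}\int_I|g|,\qquad \|g\|_{BV}=\|g\|_\infty+\sup_{|I|=1}\TV(g;I),
\]
where $I$ is a half-open interval and $BV$ functions are taken right-continuous. For periodic functions, these are the usual norms on $\T$. The profiles belong to the space $\mathcal X$ of maps $\sigma:\R\to BV(\T;\R^n)$ with finite norm
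\[
\|\sigma\|_{\mathcal X}=\sup_x\|\sigma(x)\|_{BV}+\sup_{x\ne x'}\frac{\|\sigma(x)-\sigma(x')\|_1}{|x-x'|}.
\]
If $\sigma\in\mathcal X$, then $x\mapsto\sigma(x,\theta)$ has locally bounded essential variation for a.e.\ $\theta$. We take its right-continuous representative. This gives a meaning to \eqref{uapp} for a.e.\ $x$.

Let $S_t$ be the vanishing viscosity semigroup of Bianchini--Bressan \cite{BB}. When each field is genuinely nonlinear or linearly degenerate, its trajectories are the limits of the Glimm scheme \cite{Gl}. For a small constant $\delta>0$ fixed in \S2.1, and for $0<r\le1$, set
\[
\mathcal D_r=\big\{v:\ \|v\|_\infty+\TV(v;I)\le\delta\ \text{ for every interval $I$ of length $r$}\big\}.
\]
By the finite speed of propagation, $S_t$ is defined on $\mathcal D_r$ for $t\le r$.

\begin{definition}[Entropy solutions]\label{def}
{\rm (i)} A map $u:[0,T]\to\mathcal D_r$ is an entropy solution of \eqref{sys} if $u(t+s)=S_su(t)$ whenever $0\le s\le r$ and $0\le t\le T-s$.

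{\rm (ii)} A bounded map $\sigma:[0,T]\to\mathcal X$, continuous from $[0,T]\times\R$ to $L^1(\T)$, is an entropy solution of \eqref{MR} if, for every $i$ and $x_0$, the function $\sigma_i(t,x_0+\lambda_it,\theta)$ is a Kruzhkov solution \cite{Kr} of the scalar balance law obtained by restricting \eqref{MR} to the line $x=x_0+\lambda_it$.
\end{definition}

\noindent{\bf Problem.} \emph{Find the optimal order in $\ep$ of $\|u^\ep(t)-u^\ep_{\app}(t)\|_1$ on a fixed time interval, for entropy solutions with arbitrarily many shocks.}

\medskip
The answer depends on the arithmetic of the ratios. Let $\mathcal Q(\alpha)$ be the set of integers $q\ge1$ such that $|q\alpha-p|\le1/q$ for some integer $p$ coprime to $q$. It contains $1$, and it is infinite if $\alpha$ is irrational. Define
\begin{equation}\label{rho}
\rho(\ep)=\ep+\sum_{\text{irrational triads}}\ \min_{q\in\mathcal Q(\alpha)}\Big(\ep q+\frac1q\Big).
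\end{equation}
Then $\rho$ is bounded on $(0,1]$, and $\rho(\ep)\to0$ as $\ep\to0$. Our first main result is the error estimate.

\begin{theorem}\label{thm1}
Let $M,T>0$ and $0<r\le1$. There exist $C,\ep_0>0$, depending only on $(f,M,T,r)$, with the following property. Let $\sigma$ be an entropy solution of \eqref{MR} on $[0,T]$ with $\|\sigma(t)\|_{\mathcal X}\le M$. Let $\ep\le\ep_0$, and let $u^\ep:[0,T]\to\mathcal D_r$ be an entropy solution of the system in \eqref{sys}, with any initial data. Then
\begin{equation}\label{main}
\sup_{0\le t\le T}\|u^\ep(t)-u^\ep_{\app}(t)\|_1\le C\Big(\|u^\ep(0)-u^\ep_{\app}(0)\|_1+\ep\rho(\ep)\Big).
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item[\rm(i)] If every triad is rational, in particular if there are no triads, then $\ep\rho(\ep)=\ep^2$.
\item[\rm(ii)] If there are $c>0$ and $\tau\ge1$ such that every irrational ratio satisfies $|q\alpha-p|\ge cq^{-\tau}$ for all integers $p$ and $q\ge1$, then $\ep\rho(\ep)\le C\ep^{1+1/(1+\tau)}$.
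\end{enumerate}
\end{theorem}

The second result supplies the solutions, so that the estimate becomes unconditional.

\begin{theorem}\label{thm2}
Let $\sigma^0:\R\to BV(\T;\R^n)$ be bounded and Lipschitz continuous. Then there exists $T>0$ such that, for all small $\ep$, problems \eqref{sys} and \eqref{MR} have unique entropy solutions on $[0,T]$, and
\begin{equation}\label{main2}
\sup_{0\le t\le T}\|u^\ep(t)-u^\ep_{\app}(t)\|_1\le C\ep\rho(\ep).
\end{equation}
Furthermore, there is $\delta_*>0$, depending only on $f$, such that $T$ can be chosen arbitrarily large if $\sigma^0$ has compact support in $x$ and $\int_\R\|\sigma^0(x)\|_{BV}\dd x\le\delta_*$.
\end{theorem}

The third result shows that these rates cannot be improved.

\begin{theorem}\label{thm3}
{\rm (i)} If $c^i_{kk}\ne0$ for some $i\ne k$ and $\sigma^0=\sin(2\pi\theta)e_k$, then the left-hand side of \eqref{main2} is at least $c\ep^2$ for all small $\ep$.

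{\rm (ii)} For every irrational $\alpha>1$, there is a $3\times3$ system with a single triad, of ratio $\alpha$, with the following property. There exist $T,c>0$, a sequence $\ep_l\to0$, and profiles $\sigma^0_l(\theta)$ of zero mean, bounded in $C^1(\T)$, such that
\[
\|u^{\ep_l}(T)-u^{\ep_l}_{\app}(T)\|_1\ge c\,\ep_l\rho(\ep_l).
\]
If $\tau\ge1$ and $|q\alpha-p|\le q^{-\tau}$ has infinitely many solutions, they can be chosen so that the left-hand side is also at least $c\,\ep_l^{1+1/(1+\tau)}$.
\end{theorem}

Thus, among estimates that are uniform over bounded sets of profiles, the optimal error is $\ep^2$ for commensurate speeds and $\ep^{3/2}$ for badly approximable ratios. For a Liouville ratio, no bound $\ep^{1+\eta}$ with $\eta>0$ holds in general.

\begin{remark}
For the full Euler equations of a polytropic gas, the speeds are $v-c$, $v$, and $v+c$, so all the ratios are rational. Hence the resonant acoustics equations of \cite{MR,MRS} are accurate to $O(\ep^2)$. This order is attained by Theorem {\rm\ref{thm3}(i)}. Indeed, $c^i_{kk}\ne0$ for some $i\ne k$ exactly when the $k$-rarefaction curve has nonzero curvature at the base state. Along an acoustic curve, the derivative of the momentum with respect to the density is the characteristic speed, which has nonzero derivative.
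\end{remark}

\begin{remark}
Outside the cases covered by Theorem {\rm\ref{thm2}}, the bounds on the variation in Theorem {\rm\ref{thm1}} remain hypotheses. Resonance can amplify the variation by an arbitrarily large factor \cite{JMR94}. For long-time results in gas dynamics, see \cite{TY,QX15,QX16}.
\end{remark}

The main difficulty is that $u^\ep_{\app}$ is not an approximate solution in $L^1$. Its local error per unit time is of order $\ep$, the size of the solution itself, and becomes small only after averaging over the oscillations. The WKB correctors that remove this error for smooth solutions contain the derivative of the profile, which is now a measure. We proceed in three steps, in the variables $(t/\ep,x/\ep)$.

\smallskip
{\bf Step 1.} For arbitrary data of size $\ep$ in $BV$, we expand the solution on a unit time interval with an error $O(\ep^3)$. The singular corrector is replaced by a displacement of the fronts. The remaining quadratic terms are written as Stieltjes integrals against the displaced fronts. Then each jump satisfies the Rankine--Hugoniot conditions to third order, after integration in time.

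{\bf Step 2.} We remove the oscillating part of the expansion by a near-identity change of the profile. The small divisors are controlled by the Denjoy--Koksma inequality \cite{He}, which needs only bounded variation.

{\bf Step 3.} We freeze the slow variable on cells of one wavelength and average over the position of the cells. This gives an error $O(\ep^2\rho(\ep))$ for each of the $O(1/\ep)$ time steps, and the errors add up by the Lipschitz continuity of $S_t$.

\smallskip
The error formula used in Step 1 is due to Bressan \cite{Br}. Its combination with a comparison of Riemann solvers appears in \cite{BC} and, for geometric optics, in \cite{CXZ}, where the quadratic correction of a single wave was also used. The scalar approximations are those of Dafermos \cite{Da}, and the partition of fronts into waves follows Liu \cite{Liu}.

The paper is arranged as follows. In \S2, we collect the properties of the semigroup and estimate the resonance operators. The second-order expansion is proved in \S3. Theorems \ref{thm1}--\ref{thm2} are proved in \S4, and Theorem \ref{thm3} in \S5. Appendix A treats the existence of solutions of \eqref{MR}.

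Throughout, $C$ and the bounds in $O(\cdot)$ depend only on $f$ and on the constants in the statement being proved, and $\ep$ is sufficiently small in terms of these. We write $[g]$ for the right value of $g$ at a jump minus its left value, and $(\Theta_tw)_j=w_j(\cdot-\lambda_jt)$ for the linear flow.

\section{The Semigroup and the Resonance Operators}

\subsection{The semigroup for data of locally small variation}

We use the following results of \cite[Theorem 1 and \S\S13--15]{BB}; for (S3), see also \cite{BDL}. There exist $\delta_0,L,\beta>0$ such that $S_tv$ is defined for all $t\ge0$ when $\|v\|_\infty+\TV(v;\R)\le\delta_0$. The semigroup commutes with translations and with dilations of $(t,x)$, and has these properties:
\begin{enumerate}
\item[(S1)] $\TV(S_tv;\R)\le L\,\TV(v;\R)$.
\item[(S2)] $\int_a^b|S_tv-S_t\tilde v|\le L\int_{a-\beta t}^{b+\beta t}|v-\tilde v|$ for $a<b$.
\item[(S3)] The $C^1$ solutions of small variation, and the weak Lax shocks of a genuinely nonlinear field, are trajectories of $S_t$.
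\end{enumerate}
We take $\beta$ larger than $1+\max_i|\lambda_i|$.

For $v\in\mathcal D_r$, $t\le r$, and an interval $I$ of length $r$, define $S_tv$ on $I$ by replacing $v$ with $0$ outside $I+[-\beta r,\beta r]$. By (S2), the result does not depend on the truncation. We fix $\delta$ so small that, by (S1), this construction can be applied once more to $S_tv$. Then $S_tS_sv=S_{t+s}v$ for $t+s\le r$. Summing (S2) over adjacent intervals of length $r$, we obtain
\begin{equation}\label{lip}
\int_a^{a+1}|S_tv-S_t\tilde v|\le C\int_{a-\beta-1}^{a+\beta+2}|v-\tilde v|\qquad\text{for } t\le r\text{ and } v,\tilde v\in\bigcup_{0\le s\le r}S_s\mathcal D_r .
\end{equation}
In particular, entropy solutions of \eqref{sys} are unique.

We also record three elementary bounds. If $\psi$ and $\tilde\psi$ have $W^{1,\infty}$--norm at most $1/2$, then
\begin{equation}\label{comp}
\begin{gathered}
\|g(\cdot-\psi)\|_1\le C\|g\|_1,\qquad \|g(\cdot-\psi)\|_{BV}\le C\|g\|_{BV},\\
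\|g(\cdot-\psi)-g(\cdot-\tilde\psi)\|_1\le C\|\psi-\tilde\psi\|_\infty\|g\|_{BV}.
\end{gathered}
\end{equation}
These bounds are local: on a given interval, they involve only the values of the functions near that interval.

\subsection{Estimates for a triad}

Fix a triad $(i;j,k)$ with ratio $\alpha$. For a compactly supported weight $\chi$, define
\[
B_\chi[g,h](y)=\partial_y\int\chi(s)P_s(y)\dd s,\qquad P_s(y)=g(y+\mu_{ij}s)\,h(y+\mu_{ik}s).
\]
Because the three speeds are distinct, this operator loses no derivative.

\begin{lemma}\label{lemB}
{\rm (i)} Let $\chi$ be supported in an interval of length $K$, with $|\chi|\le1$ and $\TV(\chi;\R)\le2$. Then
\begin{align*}
\|B_\chi[g,h]\|_1&\le C(1+K)\min\big\{\|g\|_1\|h\|_{BV},\ \|g\|_{BV}\|h\|_1\big\},\\
\|B_\chi[g,h]\|_{BV}&\le C(1+K)\|g\|_{BV}\|h\|_{BV}.
\end{align*}
{\rm (ii)} Let $g$ and $h$ be periodic, $q\in\mathcal Q(\alpha)$, and $K=q/|\mu_{ik}|$. Then, for every $t$,
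\[
\big\|B_{\one_{[t,t+K]}}[g,h]\big\|_\infty\le C\|g\|_{BV}\|h\|_{BV},
\]
where $C$ is independent of $q$.
\end{lemma}

\begin{proof}
By mollification, we may assume that $g$ and $h$ are smooth. Eliminating $g'$ between $\partial_yP_s$ and $\partial_sP_s$ gives
\begin{equation}\label{Bid}
B_\chi[g,h]=-\frac1{\mu_{ij}}\int P_s\dd\chi(s)+\Big(1-\frac1\alpha\Big)\int\chi(s)\,g(y+\mu_{ij}s)\,h'(y+\mu_{ik}s)\dd s .
\end{equation}
The linear map $(y,s)\mapsto(y+\mu_{ij}s,y+\mu_{ik}s)$ is invertible. Hence the integral of $|g||h'|$ over any unit square in $(y,s)$ is at most $C\|g\|_1\|h\|_{BV}$. This proves the first bound in (i), together with its symmetric version. The operator commutes with translations, so that
\[
\|B_\chi[g,h](\cdot+\eta)-B_\chi[g,h]\|_1\le C(1+K)|\eta|\,\|g\|_{BV}\|h\|_{BV}.
\]
This bounds the local variation, and then the supremum.

For (ii), the first term in \eqref{Bid} is at most $C\|g\|_\infty\|h\|_\infty$. In the second term, $z=y+\mu_{ik}s$ runs over an interval $[z_0,z_0+q]$. Since $h'$ is periodic with zero mean, this term is a constant multiple of
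\[
\int_{z_0}^{z_0+1}\Big(\sum_{l=0}^{q-1}g(\zeta+l\alpha)-q\bar g\Big)h'(z)\dd z,\qquad \zeta=(1-\alpha)y+\alpha z .
\]
Each point $\zeta+l\alpha$ lies within $1/q$ of $\zeta+lp/q$, and the latter points are equally spaced on $\T$. Therefore the bracket is bounded by the sum of the oscillations of $g$ over $q$ arcs of length $3/q$ with bounded overlap. This sum is at most $C\|g\|_{BV}$, which is the Denjoy--Koksma inequality.
\end{proof}

For an irrational triad, the limit in \eqref{dG} is the constant $\bar w_j\bar w_k$, as is seen by trigonometric approximation. Such a triad does not contribute to $G_i$. For a rational triad with $\alpha=p/q$ in lowest terms, $P_s$ has period $K=q/|\mu_{ik}|$ in $s$. Its contribution to $G_i(w)$ is
\begin{equation}\label{Grat}
-c^i_{jk}K^{-1}B_{\one_{[t,t+K]}}[w_j,w_k]\qquad\text{for any } t .
\end{equation}
It follows that $G(\Theta_tw)=\Theta_tG(w)$ and
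\begin{equation}\label{Gest}
\|G(w)\|_{BV}\le C\|w\|_{BV}^2,\qquad \|G(w)-G(\tilde w)\|_1\le C\big(\|w\|_{BV}+\|\tilde w\|_{BV}\big)\|w-\tilde w\|_1 .
\end{equation}

\section{Comparison of the Riemann Solvers and the Second-Order Expansion}

\subsection{The error at a single front}

Let $\bar u$ equal $u^-$ for $x<0$ and $u^+$ for $x>0$. The error made per unit time by moving this jump with speed $s$ is
\[
\mathcal E(u^-,u^+,s)=\|S_1\bar u-\bar u(\cdot-s)\|_{L^1(\R)} .
\]
Suppose that $\tilde u$ has compact support and small variation, and is piecewise constant on a finite polygonal partition of $[0,1]\times\R$ whose edges have speeds in $[-\beta,\beta]$. Then the error formula \cite[Theorem 2.9]{Br} reads
\begin{equation}\label{errf}
\|S_t\tilde u(0)-\tilde u(t)\|_{L^1(\R)}\le L\int_0^t\sum_{\text{jumps of }\tilde u(t')}\mathcal E(\tilde u^-,\tilde u^+,s)\dd t' .
\end{equation}

\begin{lemma}\label{lemR}
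Let $|u^\pm|\le A\ep$ and $|s-\lambda_k|\le A\ep$, and set $\eta=u^+_k-u^-_k$. Then
\[
\mathcal E(u^-,u^+,s)\le C\Big(\big|[f(u)]-s[u]\big|+(c^k_{kk}\eta)_+|\eta|+\ep\eta^2\Big).
\]
\end{lemma}

\begin{proof}
1. Let $u^\sharp$ be the point on the $k$-th Hugoniot curve through $u^-$ with $u^\sharp_k=u^+_k$, and let $s^\sharp$ be its speed. Then
\[
[f(u)]-s[u]=\big(Df(0)-\lambda_k+O(\ep)\big)(u^+-u^\sharp)+(s^\sharp-s)\,\eta\,\big(e_k+O(\ep)\big).
\]
The $k$-th component of $u^+-u^\sharp$ vanishes, so that $|u^+-u^\sharp|+|\eta||s-s^\sharp|\le C|[f(u)]-s[u]|$. By (S2),
\begin{equation}\label{Elip}
\mathcal E(u^-,u^+,s)\le\mathcal E(u^-,u^\sharp,s^\sharp)+C|u^+-u^\sharp|+C|\eta||s-s^\sharp| .
\end{equation}
If $\eta=0$, or if $c^k_{kk}\eta<0$, the first term on the right vanishes. Indeed, in the second case the field is genuinely nonlinear near $0$ and the jump is a Lax shock. It remains to prove that
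\begin{equation}\label{Esharp}
\mathcal E(u^-,u^\sharp,s^\sharp)\le Cm\eta^2,\qquad m=|c^k_{kk}|+\ep .
\end{equation}

2. Let $\mathcal R(\vartheta)$ be the $k$-th rarefaction curve through $u^-$, parametrized by the increment of the $k$-th component. Let $\Lambda(\vartheta)$ be the $k$-th eigenvalue along it, so that $\Lambda'=c^k_{kk}+O(\ep)$. Replace the jump from $u^-$ to $\mathcal R(\eta)$ by a smooth monotone simple wave of width one. This changes the data by $O(|\eta|)$ in $L^1$.

The simple wave stays smooth up to a time $t_1=c/(m|\eta|)$. At that time, it still has bounded width, and it differs by $O(|\eta|)$ in $L^1$ from the jump moving with speed $\Lambda(0)$. By (S2), (S3), and self-similarity,
\[
t_1\,\mathcal E\big(u^-,\mathcal R(\eta),\Lambda(0)\big)\le C|\eta| .
\]
Finally, $u^\sharp=\mathcal R(\eta)+O(|\eta|^3)$ and $s^\sharp=\Lambda(0)+O(m|\eta|)$. Arguing as in \eqref{Elip}, we obtain \eqref{Esharp}.
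\end{proof}

\subsection{The expansion for arbitrary $BV$ data}

Define the pointwise quadratic form
\[
Q_i(v)=\sum_{k\ne i}\frac{c^i_{ik}v_iv_k+\frac12c^i_{kk}v_k^2}{\lambda_k-\lambda_i},
\]
and, for $v:\R\to\R^n$, the second-order term
\begin{equation}\label{D}
D_i[v](t,y)=Q_i(\Theta_tv)(y+\lambda_it)-Q_i(v)(y)-\sum_{(i;j,k)}c^i_{jk}B_{\one_{[0,t]}}[v_j,v_k](y).
\end{equation}

\begin{proposition}\label{core}
Let $v,z,\psi:\R\to\R^n$ satisfy $\|v\|_{BV}+\|z\|_{BV}+\|\psi\|_{W^{1,\infty}}\le A\ep$, and set
\[
u_{0,i}(x)=v_i\big(x-\psi_i(x)\big)+z_i(x).
\]
Let $b_i$ be the entropy solution of
\begin{equation}\label{burg}
\partial_tb_i+\partial_y\big(\tfrac12c^i_{ii}b_i^2\big)=0
\end{equation}
with initial data $v_i$, and let
\[
\phi_i(t,y)=\psi_i(y)+\sum_{j\ne i}c^i_{ij}\int_0^tv_j(y+\mu_{ij}s)\dd s .
\]
Then, for $0\le t\le1$,
\begin{equation}\label{expansion}
(S_tu_0)_i(y+\lambda_it)=b_i\big(t,y-\phi_i(t,y)\big)+z_i(y)+D_i[v](t,y)+R_i(t,y),
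\end{equation}
where $\|R_i(t)\|_1\le C\ep\kappa$ with $\kappa=\ep^2+\|z\|_{BV}$.
\end{proposition}

\begin{proof}
We divide the proof into five steps.

\smallskip
1. \emph{Reduction to step functions.} On a unit interval, each term in \eqref{expansion} depends only on the data in a bounded neighborhood. Thus we may assume that $v$, $z$, and $\psi$ are supported in an interval of bounded length, and estimate $R_i$ in $L^1(\R)$. Since $\mu_{ij}\ne0$ for $j\ne i$, we have $|\phi_i|+|\nabla\phi_i|\le C\ep$.

For $0<\nu<\ep$, approximate $v$ by a step function with values in $\nu\Z^n$, $z$ by a step function, and $\psi$ by a piecewise affine function, keeping the bounds up to a constant. Replace $b_i$ by its front tracking approximation with mesh $\nu$; see \cite{Da} and \cite[Chapter 6]{Br}. We prove the estimate for these approximations with an additional term $C\nu$. The proposition then follows as $\nu\to0$, by (S2), \eqref{comp}, Lemma \ref{lemB}, and the convergence of front tracking.

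Each $b_i$ now has finitely many fronts. A front with states $b^\pm$ has speed $\frac12c^i_{ii}(b^-+b^+)$ and satisfies $c^i_{ii}[b_i]\le C\nu$. We regard a front of strength $N\nu$ as $N$ \emph{waves} of size $\nu$ and of the same sign. At a collision, waves of opposite signs cancel in pairs and the others continue. There are at most $C\ep/\nu$ waves, and each follows a polygonal line until it is cancelled.

\smallskip
2. \emph{The principal waves.} Set
\[
p_i(t,x)=b_i\big(t,y-\phi_i(t,y)\big)\Big|_{y=x-\lambda_it},\qquad a_i(t,x)=v_i(x-\lambda_it).
\]
Since $\phi_i$ is piecewise affine, the fronts of $p_i$ are polygonal lines. If $Y(t)$ is a front of $b_i$, the corresponding front of $p_i$ satisfies $\dot y(1-\partial_y\phi_i)=\dot Y+\partial_t\phi_i$. Hence, except at finitely many times, its speed is
\begin{equation}\label{speed}
s=\lambda_i+c^i_{ii}\hat p_i+\sum_{j\ne i}c^i_{ij}a_j+O(\ep^2),
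\end{equation}
where the hat denotes the average of the two one-sided values.

By the maximum principle and the finite speed of propagation for $b_j$,
\begin{equation}\label{omega}
|p_j-a_j|(t,x)\le\omega_j(x-\lambda_jt),\qquad \omega_j(y)=\TV\big(v_j;[y-C\ep,y+C\ep]\big),\qquad \int_\R\omega_j\le C\ep^2 .
\end{equation}
Let $k\ne j$. Along a wave of $p_k$, or a jump line of $a_k$, the quantity $x-\lambda_jt$ is monotone with derivative bounded away from zero. Thus the time integral of $|p_j-a_j|$ along such a line is at most $C\ep^2$. Summing over the waves gives
\begin{equation}\label{trans}
\int_0^1\!\!\int_\R|p_j-a_j|\big(|\partial_xp_k|+|\partial_xa_k|\big)\dd t\le C\ep^3\qquad\text{for } j\ne k .
\end{equation}
Moreover, a $j$-wave and a $k$-wave meet at most once. Therefore
\begin{equation}\label{meet}
\sum_P\big|[p_j](P)\big|\,\big|[p_k](P)\big|\le C\ep^2\qquad\text{for } j\ne k,
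\end{equation}
where $P$ runs over the points with $t>0$ at which fronts of $p_j$ and $p_k$ meet.

\smallskip
3. \emph{The correction.} Call \emph{vertices} the endpoints of the straight pieces of the jump lines of the functions $p_k$ and $a_k$, the points where such lines of different families meet, and the jump points of $z$ on $t=0$. There are finitely many vertices. An \emph{$i$-line} is a straight line of speed $\lambda_i$. If the $i$-line through $(t,x)$ contains no vertex, let $\Gamma$ be its part between times $0$ and $t$, and set
\begin{equation}\label{h}
h_i(t,x)=z_i(x-\lambda_it)+\sum_{k\ne i}\sum_{j=1}^n\frac{c^i_{jk}}{\lambda_k-\lambda_i}\int_\Gamma p_j\dd p_k .
\end{equation}
The integral is the sum, over the crossings of $\Gamma$ with the fronts of $p_k$, of $\hat p_j$ times the increment of $p_k$ along $\Gamma$.

The function $h_i$ is piecewise constant. It jumps only across the $i$-lines through vertices and across the fronts of $p_k$ with $k\ne i$. At such a front, whichever the direction in which $\Gamma$ crosses it,
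\begin{equation}\label{hjump}
[h_i]=\frac1{\lambda_k-\lambda_i}\sum_jc^i_{jk}\hat p_j\,[p_k].
\end{equation}
We claim that, except at finitely many times,
\begin{equation}\label{hBV}
\|h(t)\|_\infty+\TV(h(t);\R)\le C\kappa .
\end{equation}
Each $k$-wave crosses $\Gamma$ at most once, which gives the bound on the supremum. For $j=k$, the integral in \eqref{h} is the increment of $p_k^2/2$, and its variation in $x$ is at most $C\ep^2$.

For $j\ne k$, consider the parallelogram between two segments $\Gamma$ and $\Gamma'$, with horizontal sides at times $0+$ and $t$. The integral of $p_j\dd p_k$ over its boundary is the sum of the integrals over small circles around the vertices inside. At a vertex near which $p_j$ or $p_k$ is constant, this integral is zero. At a meeting point $P$, the fronts of $p_k$ cross the circle within two opposite arcs. The increments of $p_k$ across these arcs are $\pm[p_k](P)$. The function $p_j$ is constant on each arc, and its two values differ by $[p_j](P)$. So the integral is $\pm[p_j](P)[p_k](P)$. Each horizontal side contributes at most $C\ep$ times the variation of $p_k$ on it. Summing over adjacent parallelograms and using \eqref{meet}, we obtain \eqref{hBV}.

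\smallskip
4. \emph{The errors at the fronts.} Let $\tilde u=p+h$, so that $\tilde u(0)=u_0$. Except at finitely many times, each jump of $\tilde u(t)$ lies on a front of $p_k$, on a $k$-line, or on both, for exactly one $k$. Let $s=\lambda_k+O(\ep)$ be its speed, and let $\gamma=[p_k]$, which may vanish. Then $[\tilde u]=\gamma e_k+[h]$, and \eqref{hjump} holds for all $i\ne k$.

By \eqref{hBV}, the average of $Df$ on the segment from $\tilde u^-$ to $\tilde u^+$ has entries $\lambda_i\delta_{il}+\sum_jc^i_{jl}\hat p_j+O(\kappa)$. Hence
\[
[f_i(\tilde u)]-s[\tilde u_i]=(\lambda_i-s)\big(\gamma\delta_{ik}+[h_i]\big)+\sum_jc^i_{jk}\hat p_j\gamma+O\big(\kappa|\gamma|+\ep|[h]|\big).
\]
For $i\ne k$, the explicit terms reduce to $(\lambda_k-s)[h_i]=O(\ep|[h]|)$ by \eqref{hjump}. For $i=k$, by \eqref{speed}, they equal
\[
\sum_{j\ne k}c^k_{jk}(p_j-a_j)\gamma+O\big(\ep^2|\gamma|+\ep|[h]|\big).
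\]
Furthermore, $\eta=\gamma+[h_k]$ satisfies
\[
(c^k_{kk}\eta)_+|\eta|+\ep\eta^2\le C\big((\nu+\ep^2)|\gamma|+\ep|[h]|\big).
\]
Lemma \ref{lemR} now gives
\[
\mathcal E(\tilde u^-,\tilde u^+,s)\le C\Big((\kappa+\nu)|\gamma|+\ep|[h]|+|\gamma|\sum_{j\ne k}|p_j-a_j|\Big).
\]
We sum over the jumps and use \eqref{errf}, \eqref{trans}, and \eqref{hBV} to obtain
\begin{equation}\label{step4}
\|S_tu_0-\tilde u(t)\|_{L^1(\R)}\le C(\ep\kappa+\nu).
\end{equation}

5. \emph{Identification of the correction.} Suppose first that $p$ is replaced by $a$ in \eqref{h}, and put $y=x-\lambda_it$. Along $\Gamma$, the function $a_i$ is constant and $\mathrm da_k=\mu_{ik}v_k'(y+\mu_{ik}s)\dd s$. The terms with $j=i$ or $j=k$ give the increment of $Q_i(a)$ along $\Gamma$. The two terms belonging to a triad give $-c^i_{jk}B_{\one_{[0,t]}}[v_j,v_k]$. Thus \eqref{h} becomes $z_i+D_i[v]$.

It remains to bound the effect of this replacement in $L^1(\mathrm dy)$. For $j=k$, it is the increment of $(p_k^2-a_k^2)/2$, which is $O(\ep^3)$ by \eqref{omega}. For $j\ne k$, an integration by parts gives
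\[
\int_\Gamma p_j\dd p_k-\int_\Gamma a_j\dd a_k=\int_\Gamma(p_j-a_j)\dd p_k-\int_\Gamma(p_k-a_k)\dd a_j+a_j(p_k-a_k)\Big|_{\partial\Gamma}.
\]
The last term is $O(\ep^3)$ by \eqref{omega}. The $i$-lines that cross a given front during a time $\mathrm dt$ fill a set of measure $|\mathrm dy|\le C\dd t$. Hence the two integrals on the right are $O(\ep^3)$ in $L^1(\mathrm dy)$ by \eqref{trans}. Together with \eqref{step4}, this completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm1}--\ref{thm2}}

In \S\S4.1--4.3, $(t,x)$ denote the original variables divided by $\ep$, and $\rho=\rho(\ep)$. Set
\[
W_i(t,x,\theta)=\ep\,\sigma_i(\ep t,\ep x,\theta-\lambda_it),
\]
so that the approximation \eqref{uapp} becomes $W(t,x,x)$. We write $W(t,x)$ for the periodic function of $\theta$. Then
\begin{equation}\label{W}
\|W(t,x)\|_{BV}\le C\ep,\qquad \|W(t,x)-W(t,x')\|_1\le C\ep^2|x-x'| .
\end{equation}
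Given $t$ and an interval $I'$ of bounded length, let $\Omega(\theta)$ be the variation of $x\mapsto W(t,x,\theta)$ on $I'$. By \eqref{W} and the slicing of $BV$ functions, $\Omega$ is periodic and
\begin{equation}\label{Om}
\int_\T\Omega\le C\ep^2,\qquad |W(t,x,\theta)-W(t,x',\theta)|\le\Omega(\theta)\quad\text{for } x,x'\in I'\text{ and a.e. }\theta .
\end{equation}

\subsection{One time step for the profiles}

\begin{lemma}\label{lemP}
Let $w=W(t_0,x_0)$ and $0\le t\le1$, and let $b^w_i$ solve \eqref{burg} with data $w_i$. Then
\begin{gather}
\|W(t_0+t,x)-\Theta_tw\|_1\le C\ep^2\qquad\text{for } |x-x_0|\le C,\label{P1}\\
\big\|W_i(t_0+t,x_0+\lambda_it,\cdot+\lambda_it)-b_i^w\big(t,\cdot-td_i(w)\big)-tG_i(w)\big\|_1\le C\ep^3 .\label{P2}
\end{gather}
\end{lemma}

\begin{proof}
The function $V(t,y)=W_i(t_0+t,x_0+\lambda_it,y+\lambda_it)$ is the Kruzhkov solution of
\[
\partial_tV+\partial_y\big(\tfrac12c^i_{ii}V^2+d_i(W)V\big)=G_i(W)(y+\lambda_it),\qquad V(0)=w_i,
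\]
where $W$ is evaluated at $(t_0+t,x_0+\lambda_it)$. The equation gives $\|V(t)-w_i\|_1\le C\ep^2$. With \eqref{W}, this proves \eqref{P1}.

By \eqref{P1} and \eqref{Gest}, the drift differs from $d=d_i(w)$ by $O(\ep^2)$, and the source differs from $F=G_i(w)$ by $O(\ep^3)$ in $L^1$. By the standard stability estimate \eqref{Kst} below, we may replace them by $d$ and $F$ at the cost $O(\ep^3)$.

Let $g(V)=\frac12c^i_{ii}V^2+dV$. It remains to compare the solutions of $\partial_tV+\partial_yg(V)=F$ and $\partial_tb+\partial_yg(b)=0$ with the same data. By mollification, we may assume that $F$ and the data are smooth. Add a viscosity $\nu\partial_y^2$ to both equations. Then $b+tF$ solves the first equation up to the residual
\[
\partial_y\big(g(b+tF)-g(b)\big)-\nu tF''=\partial_y\Big(tF\big(d+c^i_{ii}b+\tfrac12c^i_{ii}tF\big)\Big)-\nu tF'' .
\]
Its $L^1$--norm is at most $C\ep\|F\|_{BV}+\nu\|F''\|_1$. Use the $L^1$--contraction for the viscous equation and let $\nu\to0$. Since $\|F\|_{BV}\le C\ep^2$, we obtain \eqref{P2}.
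\end{proof}

\subsection{The normal form}

For a rational triad, let $q$ be the denominator of its ratio. For an irrational triad, let $q$ attain the minimum in \eqref{rho}. In both cases, set
\[
K=q/|\mu_{ik}|,\qquad \chi(s)=(1-s/K)\one_{[0,K]}(s).
\]
Then $\ep(1+K)\le C\rho$, and $1/K\le C\rho$ in the irrational case. For periodic $w$, define
\[
\Phi_i[w]=\sum_{j\ne i}\frac{c^i_{ij}}{\mu_{ij}}\,\partial_\theta^{-1}(w_j-\bar w_j),\qquad
H_i[w]=Q_i(w)+\sum_{(i;j,k)}c^i_{jk}B_\chi[w_j,w_k],
\]
where $\partial_\theta^{-1}$ denotes the primitive of zero mean.

\begin{lemma}\label{lemN}
Let $w$ and $\tilde w$ be periodic, with $\|w\|_{BV}+\|\tilde w\|_{BV}\le C\ep$, and let $0\le t\le1$. Then
\begin{equation}\label{N0}
\begin{aligned}
\|\Phi[w]\|_{W^{1,\infty}}&\le C\ep,&\qquad \|\Phi[w]-\Phi[\tilde w]\|_\infty&\le C\|w-\tilde w\|_1,\\
\|H[w]\|_{BV}&\le C\ep\rho,&\qquad \|H[w]-H[\tilde w]\|_1&\le C\rho\,\|w-\tilde w\|_1 .
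\end{aligned}
\end{equation}
Moreover,
\begin{gather}
\Phi_i[w](y)+\sum_{j\ne i}c^i_{ij}\int_0^tw_j(y+\mu_{ij}s)\dd s=\Phi_i[\Theta_tw](y+\lambda_it)+td_i(w),\label{N1}\\
\big\|H_i[w]+D_i[w](t)-H_i[\Theta_tw](\cdot+\lambda_it)-tG_i(w)\big\|_1\le C\ep^2\rho .\label{N2}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{N0} follow from the definitions and Lemma \ref{lemB}(i). Identity \eqref{N1} is obtained by evaluating the integrals.

In \eqref{N2}, the terms containing $Q_i$ cancel. For each triad,
\[
B_\chi[(\Theta_tw)_j,(\Theta_tw)_k](y+\lambda_it)=B_{\chi(\cdot-t)}[w_j,w_k](y),
\]
and, since $\chi'=\delta_{s=0}-K^{-1}\one_{[0,K]}$,
\[
\chi(\cdot-t)=\chi-\one_{[0,t]}+\int_0^tK^{-1}\one_{[t',t'+K]}\dd t' .
\]
Thus the contribution of the triad to the first three terms in \eqref{N2} is
\[
-c^i_{jk}\int_0^tK^{-1}B_{\one_{[t',t'+K]}}[w_j,w_k]\dd t' .
\]
For a rational triad, this equals its contribution to $tG_i(w)$, by \eqref{Grat}. For an irrational triad, it is $O(\ep^2/K)=O(\ep^2\rho)$ by Lemma \ref{lemB}(ii).
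\end{proof}

\subsection{The corrected approximation}

For $\xi\in[0,1]$, let $\pi_i(t,x)$ be the largest point of $\xi+\lambda_it+\Z$ that does not exceed $x$. Define
\begin{gather*}
v_i(t,x)=W_i\big(t,\pi_i(t,x),x\big),\qquad z_i(t,x)=H_i\big[W(t,\pi_i(t,x))\big](x),\qquad \psi_i(t,x)=\Phi_i[W(t,x)](x),\\
U^\xi_i(t,x)=v_i\big(t,x-\psi_i(t,x)\big)+z_i(t,x).
\end{gather*}
By \eqref{W}, \eqref{N0}, and \eqref{comp}, uniformly in $\xi$ and $t$,
\begin{equation}\label{Ubd}
\|v(t)\|_{BV}+\|\psi(t)\|_{W^{1,\infty}}+\|U^\xi(t)\|_{BV}\le C\ep,\qquad \|z(t)\|_{BV}\le C\ep\rho .
\end{equation}
A shock may sit at the end of a cell, so we average over $\xi$. For a family $F=(F^\xi)$, set
\[
\|F\|_*=\sup_{|I|=1}\int_0^1\!\!\int_I|F^\xi(x)|\dd x\dd\xi .
\]

\begin{proposition}\label{onestep}
For $0\le t\le1$ and $0\le t_0\le T/\ep-t$,
\begin{equation}\label{U}
\|U(t_0)-W(t_0,x,x)\|_*\le C\ep\rho,\qquad \|S_tU(t_0)-U(t_0+t)\|_*\le C\ep^2\rho .
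\end{equation}
\end{proposition}

\begin{proof}
By \eqref{Om}, $v(t_0,x)$ differs from $W(t_0,x,x)$ by at most $C\ep^2$ in $\|\cdot\|_1$. The first estimate then follows from \eqref{comp} and \eqref{Ubd}.

For the second estimate, fix $i$ and a unit interval $I$ of the variable $y=x-\lambda_it$. Choose $x_0\in I$, and set $w=W(t_0,x_0)$. Let $I'$ be a sufficiently large neighborhood of $I$, of bounded length. We use the superscripts $0$ and $1$ for the values of $(v,z,\psi)$ at times $t_0$ and $t_0+t$. Apply Proposition \ref{core} to $(v^0,z^0,\psi^0)$, and let $b_i$ and $\phi_i$ be as defined there. By \eqref{Ubd}, the remainder is $O(\ep^2\rho)$. We now compare the other terms in \eqref{expansion} with $U_i(t_0+t)$.

\smallskip
1. \emph{The displacements.} By \eqref{W}, $\|v^0-w\|_{L^1(I')}\le C\ep^2$. By \eqref{P1} and \eqref{N0}, we have $\psi^0=\Phi[w]+O(\ep^2)$ and $\psi^1=\Phi[\Theta_tw]+O(\ep^2)$ uniformly on $I'$. Then \eqref{N1} gives
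\begin{equation}\label{c1}
\phi_i(t,y)=\psi^1_i(y+\lambda_it)+td_i(w)+O(\ep^2)\qquad\text{uniformly for } y\in I .
\end{equation}

2. \emph{The corrections.} In the same way, $z^0=H[w]+O(\ep^2\rho)$ and $z^1=H[\Theta_tw]+O(\ep^2\rho)$ in $L^1(I')$. By Lemma \ref{lemB}(i), applied after truncation to $I'$, we have $D_i[v^0]=D_i[w]+O(\ep^3)$ in $L^1(I)$. Then \eqref{N2} gives
\begin{equation}\label{c2}
z^0_i+D_i[v^0](t)=z^1_i(\cdot+\lambda_it)+tG_i(w)+O(\ep^2\rho)\qquad\text{in } L^1(I).
\end{equation}

3. \emph{The principal waves.} We claim that
\begin{equation}\label{c3}
v^1_i(y+\lambda_it)=b_i\big(t,y-td_i(w)\big)+tG_i(w)(y)+e^\xi(y),\qquad \int_0^1\!\!\int_{I+[-1,1]}|e^\xi|\dd y\dd\xi\le C\ep^3 .
\end{equation}
Let $J=[x_m,x_m+1)$, with $x_m\in\xi+\lambda_it_0+\Z$, be one of the boundedly many cells that meet $I+[-1,1]$. Set $w^m=W(t_0,x_m)$. For $y\in J$, the left-hand side of \eqref{c3} is $W_i(t_0+t,x_m+\lambda_it,y+\lambda_it)$. We apply \eqref{P2} at $(t_0,x_m)$. Since $\|w^m-w\|_1\le C\ep^2$, we may replace $d_i(w^m)$ and $G_i(w^m)$ by $d_i(w)$ and $G_i(w)$ at the cost $O(\ep^3)$.

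It remains to replace $b^{w^m}_i$ by $b_i$. Their initial data agree on $J$ and differ by at most $\Omega$ on the adjacent cells, where $\Omega$ is given by \eqref{Om} at time $t_0$. All speeds in \eqref{burg} are $O(\ep)$. By the local $L^1$--contraction and the periodicity of $\Omega$,
\[
\int_J\big|b_i-b_i^{w^m}\big|\big(t,y-td_i(w)\big)\dd y\le2\int_{|y-x_m|\le C\ep}\Omega(y)\dd y .
\]
The function $\Omega$ does not depend on $\xi$, while $x_m$ covers $\T$ once as $\xi$ varies. Hence the average of the right-hand side over $\xi$ is at most $C\ep\int_\T\Omega\le C\ep^3$. This proves \eqref{c3}.

\smallskip
4. \emph{Conclusion.} Replace $y$ by $y-\psi_i^1(y+\lambda_it)$ in \eqref{c3}, and use \eqref{c1}, \eqref{comp}, and \eqref{Gest}. We obtain
\[
U^\xi_i(t_0+t,y+\lambda_it)=b_i\big(t,y-\phi_i(t,y)\big)+tG_i(w)(y)+z^1_i(y+\lambda_it)+O(\ep^3)
\]
in $L^1(I\times[0,1])$. By \eqref{c2}, this agrees with \eqref{expansion} up to $O(\ep^2\rho)$.
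\end{proof}

\subsection{Summation of the errors}

\begin{proof}[Proof of Theorem {\rm\ref{thm1}}]
We return to the original variables, and define $\|\cdot\|_*$ with the unit intervals of these variables. Such an interval is covered by at most $1+1/\ep$ intervals of length $\ep$. Hence Proposition \ref{onestep} becomes
\begin{equation}\label{Umac}
\|U(t_0)-u^\ep_{\app}(t_0)\|_*\le C\ep\rho,\qquad \|S_tU(t_0)-U(t_0+t)\|_*\le C\ep^2\rho\quad\text{for } 0\le t\le\ep .
\end{equation}
By \eqref{Ubd}, $U^\xi(t)$ is bounded by $C\ep$ and has variation at most $C(r+\ep)$ on intervals of length $r$. After decreasing $r$, we therefore have $U^\xi(t)\in\mathcal D_r$ for all $\xi$ and $t$. Integrating \eqref{lip} in $\xi$ shows that $S_t$ is Lipschitz continuous for $\|\cdot\|_*$, uniformly for $t\le r$.

Let $0<t\le r$. Divide $[t_0,t_0+t]$ by points $t_0<t_1<\dots<t_N$ into $N\le1+r/\ep$ steps of length at most $\ep$. Then
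\begin{align*}
\|S_tU(t_0)-U(t_N)\|_*&\le\sum_{l=1}^N\big\|S_{t_N-t_l}S_{t_l-t_{l-1}}U(t_{l-1})-S_{t_N-t_l}U(t_l)\big\|_*\\
&\le CN\ep^2\rho\le C\ep\rho .
\end{align*}
Consequently, $E(t)=\|u^\ep(t)-U(t)\|_*$ satisfies $E(t_0+t)\le CE(t_0)+C\ep\rho$ for $t\le r$. We iterate this at most $1+T/r$ times and use the first estimate in \eqref{Umac}. Since $\|\cdot\|_*=\|\cdot\|_1$ for functions independent of $\xi$, we obtain \eqref{main}.

Statement (i) is immediate from \eqref{rho}. For (ii), let $N=\ep^{-\tau/(1+\tau)}$. By Dirichlet's theorem, there are coprime $p$ and $q$ with $1\le q\le N$ and $|q\alpha-p|\le1/N$. Then $q\in\mathcal Q(\alpha)$ and $cq^{-\tau}\le1/N$. Hence
\[
\ep q+1/q\le\ep N+(cN)^{-1/\tau}\le C\ep^{1/(1+\tau)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm2}}]
The solution $\sigma$ is given by Proposition \ref{propA}. Let $M$ bound $\sigma^0$ and its Lipschitz constant in $BV(\T)$. Given a partition $(x_l)$ of $[x_0,x_0+\ep]$, approximate $\sigma^0(x,x/\ep)$ by
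\[
\sigma^0(x_0,x/\ep)+\sum_{l\ge1}\one_{\{x\ge x_l\}}\big(\sigma^0(x_l)-\sigma^0(x_{l-1})\big)(x/\ep).
\]
The $l$-th term of the sum has variation at most $CM(x_l-x_{l-1})$. Refining the partition, we obtain
\[
\TV\big(u^\ep(0);[x_0,x_0+\ep]\big)\le C\ep\big(\|\sigma^0(x_0)\|_{BV}+M\ep\big).
\]
Thus the variation of $u^\ep(0)$ on an interval of length $r\ge\ep$ is at most $CMr$. If $r$ is small in terms of $M$, then (S1) gives $S_tu^\ep(0)\in\mathcal D_r$ for $t\le r$.

Under the additional hypotheses, the variation of $u^\ep(0)$ on $\R$ is at most $C\delta_*+O(\ep)$. Then $S_tu^\ep(0)\in\mathcal D_1$ for all $t\ge0$, if $\delta_*$ and $\ep$ are small. In both cases $u^\ep(0)=u^\ep_{\app}(0)$, and Theorem \ref{thm1} gives \eqref{main2}.
\end{proof}

\section{Optimality of the Convergence Rates}

\begin{proof}[Proof of Theorem {\rm\ref{thm3}}]
We work in the variables divided by $\ep$. All the functions below are periodic, so that the norm $\|\cdot\|_1$ in the original variables is comparable to the integral over one period.

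\smallskip
1. \emph{Proof of {\rm(i)}.} By uniqueness for \eqref{MR}, $\sigma_j\equiv0$ for $j\ne k$, so the $i$-th component of the approximation vanishes. Proposition \ref{core}, with $v=\ep\sigma^0$ and $z=\psi=0$, gives
\[
u_i(t,y+\lambda_it)=\frac{c^i_{kk}\,\ep^2}{2(\lambda_k-\lambda_i)}\Big(\sin^22\pi(y+\mu_{ik}t)-\sin^22\pi y\Big)+O(\ep^3)\qquad\text{in } L^1(\T).
\]
It suffices to fix $t\in(0,1]$ with $2\mu_{ik}t\notin\Z$.

\smallskip
2. \emph{The example for {\rm(ii)}.} Consider the system
\[
\partial_tu_1-\alpha\partial_xu_1=0,\qquad \partial_tu_2-\partial_xu_2=0,\qquad \partial_tu_3+\partial_x\big(\tfrac12u_3^2+u_1u_2\big)=0 .
\]
Its only triad is $(3;1,2)$, with ratio $\alpha$. Hence $G=0$, and the third component of the approximation solves the Burgers equation without a source.

Take a large $q\in\mathcal Q(\alpha)$ with its numerator $p$, so that $p-q$ is comparable to $q$. Set
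\[
m=\frac{q\alpha-p}{p-q},\qquad \ep=|m|\le Cq^{-2}.
\]
Then $q(m+\alpha)=p(m+1)=:\omega$. This means that the triad is exactly resonant where $u_3=m$. Fix a smooth periodic function $\zeta$ of zero mean with $\zeta=1$ on $[0,\frac12]$, and let
\[
\sigma^0(\theta)=\big(q^{-1}\cos2\pi q\theta,\ q^{-1}\cos2\pi p\theta,\ \mathrm{sgn}(m)\zeta(\theta)\big).
\]
These profiles have zero mean and are bounded in $C^1(\T)$.

\smallskip
3. \emph{The lower bound.} In the variable $y=x-mt$, we have $u_1=\frac\ep q\cos2\pi(qy+\omega t)$ and $u_2=\frac\ep q\cos2\pi(py+\omega t)$. Thus $g=u_3-m$ solves $g_t+gg_y=F$, with
\[
F=\frac{\pi\ep^2}{q^2}\Big((p-q)\sin2\pi(p-q)y+(p+q)\sin2\pi\big((p+q)y+2\omega t\big)\Big).
\]
Here $|F|\le C\ep^2/q$ and $|F_y|\le C\ep^2$. Along the characteristics, $\dot g=F$ and $\dot g_y=-g_y^2+F_y$. For a small fixed $T$, the solution therefore stays smooth up to time $T/\ep$, with $|g|+|g_y|\le C\ep$. By (S3), it is the entropy solution.

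If $T$ is small, the backward characteristics from $y\in[\frac18,\frac38]$ reach $[0,\frac12]$ at $t=0$, where $g=g_y=0$. Hence, for such $y$, we have $|g|\le C\ep^2t/q$ and $|g_y|\le C\ep^2t$. Integrating the equation in time at fixed $y$, we find
\[
g(T/\ep,y)=\frac{\pi T\ep(p-q)}{q^2}\sin2\pi(p-q)y+O\Big(\frac{T^3\ep}q+\frac{\ep^2}{q^2}\Big),
\]
with constants independent of $T$ and $q$. The same argument with $F=0$ shows that the third component of the approximation equals $m$ on this interval. Fixing $T$ small and letting $q$ be large, we conclude that the error is at least $c\ep/q$.

Finally, $\rho(\ep)\le2\ep q+1/q\le C/q$, which proves the first lower bound. If $|q\alpha-p|\le q^{-\tau}$ has infinitely many solutions, it has infinitely many with $p$ and $q$ coprime. For these, $q\in\mathcal Q(\alpha)$ and $\ep\le Cq^{-1-\tau}$. Then $\ep/q\ge c\ep^{1+1/(1+\tau)}$.
\end{proof}

\appendix
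\section{Existence of Entropy Solutions of the Profile System}

Existence results for \eqref{MR} are known in several settings; see \cite{Sch,Che,QX16}. We include the short proof of the version used above. Let $V$ and $\tilde V$ be Kruzhkov solutions on $\T$ of $\partial_tV+\partial_\theta(\frac12cV^2+d(t)V)=F$, corresponding to $(d,F)$ and $(\tilde d,\tilde F)$. The standard scalar estimates are
\begin{align}
\|V(t)\|_{BV}&\le\|V(0)\|_{BV}+\int_0^t\|F\|_{BV}\dd s,\label{Kbv}\\
\|V(t)-\tilde V(t)\|_1&\le\|V(0)-\tilde V(0)\|_1+\int_0^t\Big(\|F-\tilde F\|_1+|d-\tilde d|\,\|V\|_{BV}\Big)\dd s .\label{Kst}
\end{align}

\begin{proposition}\label{propA}
For $\sigma^0\in\mathcal X$, problem \eqref{MR} has a unique entropy solution on an interval $[0,T]$, where $T$ depends only on $f$ and $\|\sigma^0\|_{\mathcal X}$. There is $\delta_*>0$ such that the solution exists for all time if $\sigma^0$ has compact support in $x$ and $\int_\R\|\sigma^0(x)\|_{BV}\dd x\le\delta_*$.
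\end{proposition}

\begin{proof}
Freeze $d_i(\sigma)$ and $G_i(\sigma)$, and solve the scalar equations on the lines $x=x_0+\lambda_it$. By \eqref{Gest}, \eqref{Kbv}, and \eqref{Kst}, for small $T$ this map preserves a ball of $\mathcal X$ and is a contraction for the distance $\sup_{t,x}\|\cdot\|_1$. This gives local existence and uniqueness, with propagation speed at most $\max_i|\lambda_i|$. By \eqref{Kst}, the Lipschitz constant in $x$ satisfies a linear Gronwall inequality. Thus the solution continues as long as $\sup_x\|\sigma(t,x)\|_{BV}$ stays bounded.

For the global statement, we use the transversality argument of Tartar \cite{Ta}. For $T$ in the interval of existence, set
\[
m_i(y)=\|\sigma^0_i(y)\|_{BV}+\int_0^T\|G_i(\sigma(t,y+\lambda_it))\|_{BV}\dd t .
\]
By \eqref{Kbv}, $\|\sigma_i(t,x)\|_{BV}\le m_i(x-\lambda_it)$ for $t\le T$. Then \eqref{Grat} and Lemma \ref{lemB} give
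\[
m_i(y)\le\|\sigma_i^0(y)\|_{BV}+C\sum_{(i;j,k)}\int_0^Tm_j(y+\mu_{ij}t)\,m_k(y+\mu_{ik}t)\dd t .
\]
Since the three speeds of a triad are distinct,
\[
\|m\|_{L^1(\R)}\le C\delta_*+C\|m\|_{L^1(\R)}^2,\qquad \|m\|_\infty\le C\|\sigma^0\|_{\mathcal X}+C\|m\|_{L^1(\R)}\|m\|_\infty .
\]
The norm $\|m\|_{L^1(\R)}$ is continuous in $T$, because $\sigma$ has compact support. If $\delta_*$ is small, the first inequality keeps this norm below $C\delta_*$. The second then bounds $\|m\|_\infty$ independently of $T$.
\end{proof}

\end{document}
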